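\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The ideal boundary in genus three]{The Ideal Boundary of the Space of\\
Triply Periodic Minimal Surfaces of Genus Three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all degenerate limits of embedded triply periodic minimal surfaces
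of genus three. They are the catenoid, the helicoid, the Riemann examples, the
Karcher--Meeks--Rosenberg (KMR) examples, the singly and doubly periodic Scherk
surfaces, and the saddle towers that desingularize three planes. The limits of
surfaces outside Meeks' family are exactly the catenoid, the singly periodic
Scherk surfaces and these towers. Hence every surface close to a helicoid,
Riemann, KMR or doubly periodic Scherk limit is a Meeks surface. This follows
from a rigidity theorem valid in every genus. We also show that stacking copies
of a doubly periodic Scherk surface and of its point reflection only yields
Meeks surfaces, however large the period cell.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the surfaces to which a triply periodic minimal surface of
genus three can degenerate.

For a connected, non-flat, properly embedded minimal surface $M\subset\R^3$, let
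$\Lambda(M)$ be the discrete group of translations that preserve $M$ and its
orientation. We call $M$ a \emph{triply periodic minimal surface} (TPMS) if
$\Lambda(M)$ has rank $3$. Its \emph{genus} is that of $M/\Lambda(M)$. The genus
is at least $3$, and we write TPMSg3 when it equals $3$. The TPMSg3s that admit
an orientation-reversing translation form the explicit $5$-parameter family of
Meeks~\cite{meeks1990}. The gyroid, Schwarz' H surfaces and their known
deformations~\cite{chen2021,chenweber} provide TPMSg3s outside this family.

TPMSg3s have been obtained by gluing catenoids~\cite{traizet2008},
helicoids~\cite{chenfreese}, saddle towers~\cite{younes,chentraizet} and doubly
periodic Scherk surfaces~\cite{chenwu}. Chen and Wu~\cite{chenwu} name a
complete description of the ideal boundary of the moduli space as the purpose of
this line of work. A gluing construction starts from a chosen limit. It does not
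tell whether other limits exist, or which surfaces near the limit it has missed.
We will start from an arbitrary sequence instead.

By a \emph{three-plane tower} we mean one of Karcher's saddle
towers~\cite{karcher1988} with six ends, pointing in directions $\pm d_1$,
$\pm d_2$, $\pm d_3$, where the $d_j$ are pairwise non-parallel. From far away it
looks like three planes through a common line. Our main result is the following.

\begin{theorem}\label{thm:main}
Every sequence of TPMSg3s, scaled so that $\max|K|=1$ and suitably translated,
has a subsequence that converges smoothly, with multiplicity one, to a non-flat
surface. Up to similarities, the non-flat limits of TPMSg3s are exactly the
TPMSg3s themselves and the following surfaces:
\begin{itemize}
\item[(A)] the helicoid, the Riemann examples, the Karcher--Meeks--Rosenberg
  (KMR) examples, and the doubly periodic Scherk surfaces;
\item[(B)] the catenoid and the singly periodic Scherk surfaces;
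\item[(C)] the three-plane towers.
\end{itemize}
If TPMSg3s $M_n$ converge to a surface in \textup{(A)}, then $M_n$ is a Meeks
surface for all large $n$. If they converge to a surface in \textup{(C)}, then
$M_n$ lies outside Meeks' family for all large $n$. Every surface in
\textup{(B)} is a limit both of Meeks surfaces and of non-Meeks surfaces.
\end{theorem}

No symmetry is assumed, and nothing is assumed about the way the lattices
degenerate.

The closest earlier work is that of Ejiri, Fujimori and
Shoda~\cite{efs2015,efs2018}. They studied limits of particular families and
generic limits in genus three, and found KMR examples and saddle towers among
them. A model for Theorem~\ref{thm:main} is the list of degenerate limits of KMR
examples by P\'erez, Rodr\'iguez and Traizet~\cite{prt}. That the surfaces in our
list do occur can be deduced from~\cite{meeks1990} for (A) and (B), and
from~\cite{younes,chentraizet} for (C). Our contribution is the completeness of
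the list, the rigidity in case (A), and the resulting determination of the
boundary of the non-Meeks part.

\subsection{The boundary in terms of octics}

Let $V$ be the space of complex polynomials of degree at most $8$. We call them
\emph{octics}, and count $\infty$ as a root of multiplicity $8-\deg P$. An
oriented TPMSg3 is parameterized by
\begin{equation}\label{eq:weierstrass}
  \re\int\Phi,\qquad
  \Phi=\big(1-z^2,\ \ii(1+z^2),\ 2z\big)\frac{dz}{w},\qquad w^2=P(z),
\end{equation}
for a unique octic $P$ with simple roots~\cite{meeks1990}. Let
$\cP\subset V\setminus\{0\}$ be the set of these octics, and $\overline\cP$ its
closure in $V\setminus\{0\}$. Dividing $\overline\cP$ by scalings, rotations and
the change of orientation gives a compactification of the moduli space. The ideal
boundary is represented by $\partial\cP=\overline\cP\setminus\cP$.

We say that $P$ is \emph{real} if it equals
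\[
  P^*(z)=z^8\,\overline{P(-1/\bar z)}.
\]
Let $\cD$ be the set of nonzero real octics with a multiple root. For $|H|\le1$
define
\begin{equation}\label{eq:TH}
  T_H(z)=-\big(z^3-Hz^2+\bar Hz-1\big)^2\big(\bar Hz^2+(3-|H|^2)z+H\big),
\end{equation}
and let $\cT$ be the set of octics obtained from these by rotations and positive
factors.

\begin{theorem}\label{thm:octic}
We have $\partial\cP=\cD\cup\cT$. The closure of Meeks' family meets
$\partial\cP$ in $\cD$, and the closure of its complement in $\cP$ meets
$\partial\cP$ in $\cT$. The octic $T_H$ belongs to $\cD$ if and only if $|H|=1$.
\end{theorem}

The open disk $|H|<1$ gives the surfaces (C), and its boundary circle gives the
surfaces (B).

Note that this compactification records the limit surface, and not the positions
or phases of its copies. At a boundary point of type (A) no information is lost:
the nearby TPMSg3s are precisely the nearby real octics with simple roots. We do
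not parameterize the non-Meeks surfaces near points of type (B) or (C).

\subsection{Rigidity in arbitrary genus}

Let $M_n$ be TPMSs of a fixed genus $g$, and $\Lambda_n=\Lambda(M_n)$. We say that
$M_n$ \emph{degenerates to the blocks} $S_1,\dots,S_m$ if $\Lambda_n$ converges,
as closed subsets of $\R^3$, to a discrete group $\Lambda$ of rank at most $2$,
and there are points $x_n^1,\dots,x_n^m\in M_n$ such that
\begin{itemize}
\item $M_n-x_n^j$ converges smoothly, with multiplicity one, to a connected,
  non-flat, properly embedded surface $S_j$;
\item $\dist(x_n^i-x_n^j,\Lambda_n)\to\infty$ for $i\ne j$;
\item the total curvatures of the $S_j/\Lambda$ add up to $-4\pi(g-1)$, the total
  curvature of $M_n/\Lambda_n$.
\end{itemize}
The group $\Lambda$ may be smaller than $\Lambda(S_j)$. A block is
\emph{non-degenerate} if every bounded Jacobi function on $S_j/\Lambda$ has the
form $a\cdot N$, where $a\in\R^3$ and $N$ is the Gauss map.

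\begin{theorem}\label{thm:inherit}
Let $M_n$ degenerate to non-degenerate blocks $S_1,\dots,S_m$. Let $v$ be a vector
such that $S_j+v=S_j$ for all $j$, and $kv\in\Lambda$ for some integer $k\ge1$.
Assume that $v$ is not orthogonal to the limit normal at any end of any
$S_j/\Lambda$. If $\lambda_n\in\Lambda_n$ converges to $kv$, then
$M_n+\lambda_n/k=M_n$ for all large $n$.
\end{theorem}

Here $v$ may reverse the orientations. For doubly periodic Scherk surfaces we can
say more.

\begin{theorem}\label{thm:stack}
Let $S$ be a doubly periodic Scherk surface. If TPMSs $M_n$ degenerate to blocks
that are all translates of $S$ or of $-S$, then their genus is $3$, and they are
Meeks surfaces for all large $n$.
\end{theorem}

Chen and Wu treat Scherk blocks with $\Lambda=\Lambda(S_j)$. In that case our
hypothesis is automatic unless $\Lambda$ is triangular~\cite[Lemma~2]{chenwu}.
They identify the surfaces within a node-opening ansatz, assuming that certain
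quantities $K_k$ do not vanish~\cite[Theorem~3 and Remark~1]{chenwu}, and they
leave larger period cells aside. Theorem~\ref{thm:stack} has none of these
restrictions.

\medskip

In Section~\ref{sec:blocks} we describe the limit surfaces by octics and state
the known results that we use. Section~\ref{sec:degenerate} classifies the limits.
In Section~\ref{sec:construction} we construct TPMSg3s near every three-plane
tower. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:inherit}
and~\ref{thm:stack}, and then those of Theorems~\ref{thm:octic}
and~\ref{thm:main}.

\section{Octics and building blocks}\label{sec:blocks}

\subsection{The surface of an octic}

Let $P\ne0$ be an octic and $Z\subset\hat\C$ the set of its multiple roots. The
equation $w^2=P(z)$ defines a double cover of $\hat\C\setminus Z$, branched at the
simple roots. It is connected unless $P$ is a square. Let $\Sigma_P$ be a
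connected component. The form $\Phi$ in~\eqref{eq:weierstrass} is holomorphic and
has no zero on $\Sigma_P$. It defines a minimal immersion of the universal cover,
with Gauss map $z$, whose image we denote by $S_P$. The metric and the curvature
are
\begin{equation}\label{eq:curvature}
  ds=\frac{1+|z|^2}{|P|^{1/2}}|dz|,\qquad K=-\frac{4|P(z)|}{(1+|z|^2)^4}.
\end{equation}
So the metric is complete, and $P\mapsto\max|K|$ is a norm on $V$.

The octic determines $S_P$ up to translations and point reflections. If $P$ is not
a square, then $(z,w)\mapsto(z,-w)$ induces a point reflection $\iota$ of $S_P$
with $N\circ\iota=N$. Conversely, the oriented surface determines $P$, because
$dz^4/P$ is a fixed multiple of the square of the Hopf differential. Rotations act
on $V$ through this quartic differential, and scalings act by positive factors.

Substituting $-1/\bar z$ for $z$ in~\eqref{eq:weierstrass} shows that reversing the
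orientation replaces $P$ by $P^*$. Hence a surface $S_P$ with an
orientation-reversing translation has a real octic. The converse holds if $P$ is
not a square, thanks to $\iota$.

\begin{lemma}\label{lem:quotient}
If $S_P$ is a properly embedded surface, then $\Sigma_P\to S_P/\Lambda(S_P)$ is an
isometry, and $\Lambda(S_P)$ is the group of periods of $\re\Phi$.
\end{lemma}

\begin{proof}
The periods belong to $\Lambda(S_P)$, so the map is well defined. It is a local
isometry from a complete surface, hence a covering. Both $z$ and $\Phi$ descend to
$S_P/\Lambda(S_P)$, so $w$ descends as well, and the degree is one. Since $S_P$ is
connected, every element of $\Lambda(S_P)$ is the period of a loop in the quotient.
\end{proof}

The octics of the catenoid and the helicoid are $z^4$ and $-z^4$. The other
multiples $cz^4$, $c\notin\R$, give their associate surfaces, which are not
embedded. The octics
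\[
  \pm\big(z^4-2\cos(2\vartheta)z^2+1\big)^2,\qquad 0<\vartheta\le\pi/4,
\]
give the singly periodic ($+$) and the doubly periodic ($-$) Scherk surfaces.

A Riemann or KMR example with horizontal ends is defined on a torus $y^2=Q(z)$,
with Gauss map $z$ and height differential $dz/y$. So it has the octic $4z^2Q$.
For the Riemann examples this is a real multiple of $z^3(z-t)(tz+1)$ with
$t>0$~\cite{mpr}, which is a real octic. Each KMR example has an
orientation-reversing translation~\cite{prt,rodriguez}.

Thus \emph{all surfaces in \textup{(A)} and \textup{(B)} have their octics in
$\cD$, and all surfaces in \textup{(A)} have an orientation-reversing
translation.}

\subsection{The octics $T_H$}

Write $D_H=z^3-Hz^2+\bar Hz-1$. On the unit circle we have
$\overline{D_H}=-D_H/z^3$, and the second factor in~\eqref{eq:TH} equals
$z(4-|z-H|^2)$. Therefore
\begin{equation}\label{eq:positive}
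  T_H(z)=z^4\,|D_H(z)|^2\,\big(4-|z-H|^2\big)\qquad\text{for }|z|=1.
\end{equation}

Let $a_1,a_2,a_3$ be distinct points of the unit circle with $a_1a_2a_3=1$, and put
$H=a_1+a_2+a_3$. Then $\prod(z-a_j)=D_H$. The point $H$ is the orthocenter of the
triangle, and $|H|^2=1-8\prod\cos\alpha_j$, where the $\alpha_j$ are its angles. So
$|H|<1$ for an acute triangle, $|H|=1$ for a right triangle, and $|H|>1$ otherwise.
Every $H$ with $|H|<1$ arises in this way. Indeed, the roots of $D_H$ are then the
three points where the Blaschke product $z^2(z-H)/(1-\bar Hz)$ equals $1$.

Let $l_j$ be the length of the side opposite to $a_j$. From
$|a_2+a_3|^2+|a_2-a_3|^2=4$ and $(a_i-a_j)^2=-a_ia_j|a_i-a_j|^2$ we get
\begin{equation}\label{eq:sides}
  4-|a_j-H|^2=l_j^2,\qquad D_H'(a_j)^2=a_j\,(l_1l_2l_3/l_j)^2.
\end{equation}

\begin{lemma}\label{lem:TH}
If $|H|<1$, then $T_H$ has exactly three multiple roots, and is not real. The octics
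$T_H$ with $|H|=1$ are squares. Up to rotations and positive factors, they are
exactly the octics of the catenoid and of the singly periodic Scherk surfaces.
\end{lemma}

\begin{proof}
If $|H|<1$, the second factor in~\eqref{eq:TH} does not vanish on the unit circle.
Its two roots are exchanged by $z\mapsto1/\bar z$, so they are distinct. Hence the
multiple roots are $a_1,a_2,a_3$. The multiple roots of a real octic come in
antipodal pairs.

If $|H|=1$, then $T_H=-\bar H(z^2-H^2)^2(z^2+\bar H)^2$. After a rotation around the
vertical axis it becomes $c\,(z^4-2\cos(2\vartheta)z^2+1)^2$, where
$0\le\vartheta\le\pi/4$ and $e^{\pm4\ii\vartheta}=-H^3$. Every such $\vartheta$
occurs, and $c>0$ by~\eqref{eq:positive}. For $\vartheta=0$, the rotation
$\zeta=(z-1)/(z+1)$ gives $16\,dz^4/(z^2-1)^4=d\zeta^4/\zeta^4$, which is the
catenoid.
\end{proof}

\subsection{Known results}

We will use the following theorems. All surfaces are minimal, orientable and
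non-flat.

\begin{itemize}
\item[(K1)] Every real octic with simple roots belongs to $\cP$. This is Meeks'
  family~\cite{meeks1990}.

\item[(K2)] A properly embedded surface in $\R^3$ is connected~\cite{hoffmanmeeks}.
  If its curvature is bounded, it has an embedded tubular neighborhood whose radius
  only depends on the bound~\cite{mr2008}.

\item[(K3)] Consider a properly embedded surface of finite total curvature in
  $\R^3/\Lambda$. If $\Lambda$ has rank $1$, its ends are all planar, all
  helicoidal, or all of Scherk type~\cite{mr1993}. In the first two cases the limit
  normals are parallel. In the last case the ends are asymptotic to flat annuli
  parallel to $\Lambda$. If $\Lambda$ has rank $2$, all ends are of Scherk type.
  The top ends are parallel to each other, and so are the bottom
  ends~\cite{mr1989}.

\item[(K4)] An embedded complete surface of finite total curvature in $\R^3$, with
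  genus $\gamma$ and $r$ ends, has $r\ge2$ and a Gauss map of degree
  $\gamma+r-1$~\cite{jorgemeeks}. It is a catenoid if $r=2$~\cite{schoen} or
  $\gamma=0$~\cite{lopezros}. Among the surfaces in (K3), those of genus $1$ with
  planar ends are Riemann examples~\cite{mpr}. Those of genus $0$ with Scherk ends
  are saddle towers in rank $1$~\cite{pereztraizet}, and doubly periodic Scherk
  surfaces in rank $2$~\cite{lhm}. The saddle towers with four ends are the singly
  periodic Scherk surfaces. In rank $2$, the surfaces of genus $1$ with all ends
  parallel are KMR examples~\cite{prt}.

\item[(K5)] Consider a complete surface of finite total curvature in $\R^3/\Lambda$.
  If all branch values of its extended Gauss map lie on a great circle, then every
  bounded Jacobi function has the form $a\cdot N$~\cite{montielros}.
\end{itemize}

In terms of Weierstrass data, $\Phi$ has a simple pole at a Scherk end. It has a
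pole of higher order at the other two kinds of ends. Its component along the limit
normal is holomorphic at a planar end, and has a simple pole at a helicoidal end.

\section{Degenerations in genus three}\label{sec:degenerate}

\subsection{Convergence}

\begin{proposition}\label{prop:limit}
Let $M_n$ be TPMSg3s whose octics $P_n$ converge to $P\ne0$. Then $S_P$ is properly
embedded, suitable translates of $M_n$ converge to it smoothly with multiplicity
one, and $\Lambda(M_n)\to\Lambda(S_P)$. If $P$ has simple roots, then $P\in\cP$.
Otherwise $M_n$ degenerates to the two blocks $S_P$ and $-S_P$ if $P$ is a square,
and to the single block $S_P$ if it is not.
\end{proposition}

\begin{proof}
Fix $(z_0,w_0)\in\Sigma_P$ with $z_0\in\C$ and $w_0\ne0$. Let $x_n\in M_n$
correspond to $(z_0,w_n)\in\Sigma_{P_n}$, where $w_n\to w_0$. The curvatures are
uniformly bounded by~\eqref{eq:curvature}. So by (K2), a subsequence of $M_n-x_n$
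converges smoothly with multiplicity one to a properly embedded surface $S$. Near
the origin, $S$ coincides with a translate of $S_P$. It is therefore non-flat and
connected, and equals this translate by analytic continuation and completeness.

Along a further subsequence, $\Lambda(M_n)$ converges to a subgroup $\Lambda$ of
$\Lambda(S_P)$. Each period of $\Sigma_P$ is a limit of periods of $\Sigma_{P_n}$, so
$\Lambda=\Lambda(S_P)$ by Lemma~\ref{lem:quotient}. The limits do not depend on the
subsequence, so the whole sequence converges.

The surface $\Sigma_P=S_P/\Lambda$ is compact if and only if $\Lambda$ has rank $3$,
by properness and the maximum principle. This happens exactly when $P$ has simple
roots, and then $P\in\cP$.

If $P$ is not a square, the total curvature of $\Sigma_P$ is $-8\pi$, as required.
If $P$ is a square it is $-4\pi$, and the points $x_n'$ corresponding to
$(z_0,-w_n)$ give a second block $-S_P$. If $\dist(x_n'-x_n,\Lambda(M_n))$ had a
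bounded subsequence, $S_P/\Lambda$ would contain both $(z_0,w_0)$ and $(z_0,-w_0)$.
This is impossible, because its Gauss map has degree one.
\end{proof}

\subsection{Classification of the limits}

\begin{proposition}\label{prop:classify}
If $P\in\partial\cP$, then either $S_P$ is one of the surfaces in \textup{(A)} and
\textup{(B)}, or $S_P$ is a three-plane tower and $P=T_H$ with $|H|<1$, up to a
rotation and a positive factor.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:limit} and Lemma~\ref{lem:quotient}, the set $Z$ is not
empty, and $\Sigma_P$ is properly embedded in $\R^3/\Lambda$, where
$\Lambda=\Lambda(S_P)$ has rank at most $2$. The set of limit normals at the ends is
$Z$. Since $S_P$ separates $\R^3$, consecutive sheets at infinity are oppositely
oriented.

If $\Lambda=0$, then $\gamma+r-1\le2$ and $r\ge2$. So $r=2$ or $\gamma=0$, and $S_P$
is a catenoid. From now on $\Lambda\ne0$.

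Consider a root of multiplicity $\mu\ge2$, rotated to $z=0$. At an end over this
root, the forms $dz/w$ and $z\,dz/w$ have poles of orders $\mu/2$ and $\mu/2-1$ if
$\mu$ is even, and of orders $\mu-1$ and $\mu-3$ if $\mu$ is odd. So Scherk, planar
and helicoidal ends correspond to $\mu=2$, $3$ and $4$, respectively. By (K3), all
multiple roots have the same multiplicity $\mu\in\{2,3,4\}$.

If $\mu=3$ or $4$, then $Z$ is a pair of antipodal points, say $\{0,\infty\}$. For
$\mu=4$ we get $P=cz^4$, and $S_P$ is a helicoid. For $\mu=3$ there are two simple
roots, so $\Sigma_P$ is a torus with two planar ends, hence a Riemann example.

Assume that $\mu=2$. If $P$ is a square, then $\Sigma_P$ is a sphere with four Scherk
ends, hence a singly or doubly periodic Scherk surface. Otherwise let $k=|Z|\le3$.
Then $\Sigma_P$ has genus $3-k$ and $2k$ ends, and the point reflection $\iota$
exchanges the two ends over each point of $Z$.

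If $\Lambda$ has rank $2$, then $\iota$ exchanges the top and bottom ends, so all
ends are parallel. Hence $k=2$, and $S_P$ is a KMR example.

\medskip

It remains to treat rank $1$. Let $\Lambda$ be vertical, so that $Z$ lies on the unit
circle. We have $k\ne1$, since otherwise the coordinate along the only limit normal
would be a bounded, non-constant harmonic function on a punctured compact Riemann
surface.

Label the ends $E_1,\dots,E_{2k}$ counterclockwise, and let $d_j\in\C$ be the unit
direction of $E_j$. The orientations alternate, so we may assume that the limit
normal at $E_j$ is $(-1)^{j-1}\ii d_j$. The horizontal part of $\iota$ is a
half-turn. So $\iota$ sends $E_j$ to $E_{j+k}$, and $d_{j+k}=-d_j$. But $\iota$
preserves the normal, so $k$ is odd. Hence $k=3$, and $Z$ consists of the points
$a_1=\ii d_1$, $a_2=\ii d_3$, $a_3=\ii d_5$. The angle from $d_j$ to $d_{j+2}$ is at
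most the angle $\pi$ from $d_j$ to $d_{j+3}$. So the triangle $a_1a_2a_3$ is not
obtuse. Rotate so that $a_1a_2a_3=1$. Then $P=D_H^2R$, where $|H|\le1$ and $R$ has
degree at most $2$.

At an end over $a_j=e^{\ii\theta}$, the residue of $\Phi$ is
$\rho_j(-\ii\sin\theta,\ii\cos\theta,1)$, where
\[
  \rho_j^2=\frac{4a_j^2}{D_H'(a_j)^2R(a_j)}.
\]
The ends are embedded, so the period around each of them generates $\Lambda$. Hence
$\rho_1^2=\rho_2^2=\rho_3^2<0$. This determines the three values $R(a_j)$, and so the
quadratic $R$, up to a positive factor. By~\eqref{eq:sides}, the octic $T_H$ has
$\rho_j^2=-4/(l_1l_2l_3)^2$ for all $j$. So $P$ is a positive multiple of $T_H$.

Since $P$ is not a square, Lemma~\ref{lem:TH} gives $|H|<1$. The triangle is then
acute, and the directions $d_1,d_3,d_5$ are pairwise non-parallel. By (K4), $S_P$ is
a three-plane tower.
\end{proof}

\section{Construction near the three-plane towers}\label{sec:construction}

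We now show that every $T_H$ lies in $\overline\cP$. This is the case of one vertex
and three loops in the gluing theorems of Younes~\cite{younes} and
Chen--Traizet~\cite{chentraizet}. The octics allow a short direct proof.

\subsection{Weierstrass data}

Fix $|H|<1$, and let $a_1,a_2,a_3$ be the roots of $D_H$. For
$b=(b_0,b_1,b_2,b_3)$ define
\[
  P_b(z)=\prod_{k=0}^3(z-b_k)(1-\bar b_kz),\qquad
  \varrho(\theta)=\prod_{k=0}^3|e^{\ii\theta}-b_k|,
\]
so that $P_b=z^4\varrho^2$ at $z=e^{\ii\theta}$. On the unit circle, $4-|z-H|^2$ is a
positive trigonometric polynomial of degree one. So it equals $\kappa|z-\beta|^2$ for
some $\kappa>0$ and $|\beta|<1$. By~\eqref{eq:positive},
\begin{equation}\label{eq:central}
  T_H=\kappa P_{(\beta,a_1,a_2,a_3)}.
\end{equation}

Take $b_0$ close to $\beta$, and $b_j=(1-\delta_j)a_j$ with small $\delta_j>0$ for
$j=1,2,3$. Then $P_b$ has simple roots. Let $E$ be the part of $\Sigma_{P_b}$ over
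$|z|\le1$. It is a torus with two holes, bounded by the circles $C_\pm$ on which
$w=\pm z^2\varrho$. Put
\[
  h_j=\re\int_{b_j}^{a_j}\frac{2z\,dz}{w},\qquad j=1,2,3,
\]
where the path is the lift of the radial segment that ends on $C_+$.

\begin{lemma}\label{lem:embedded}
We have $P_b\in\cP$ provided that
\begin{equation}\label{eq:periods}
  h_1=h_2=h_3\ne0\qquad\text{and}\qquad
  \int_0^{2\pi}\frac{e^{\ii\theta}}{\varrho(\theta)}\,d\theta=0.
\end{equation}
\end{lemma}

\begin{proof}
Along $C_\pm$ we have $\re\Phi=\pm2(\sin\theta,-\cos\theta,0)\,d\theta/\varrho$. By
the second condition, $C_+$ and $C_-$ are mapped to closed, strictly convex,
horizontal curves. The normal is horizontal along them.

The preimage of the segment $[b_j,a_j]$ is an arc from $C_-$ to $C_+$, along which
$x_3$ increases by $2h_j$. Cutting $E$ along these three arcs leaves a disk, so they
form a basis of $H_1(E,\partial E)$. In this basis, the coefficients of a closed
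curve add up to $0$. By the first condition, $x_3$ is single-valued on $E$ and takes
different constant values on $C_+$ and $C_-$. In the interior it lies strictly
between these values.

The horizontal projection is defined on $E$ up to translations. It is a local
diffeomorphism in the interior, where $|z|<1$. Each $C_\pm$ is a curvature line and a
curve of mirror symmetry, along which $K<0$. So the surface bends away from the
convex disk bounded by this curve, and a collar of $C_\pm$ in $E$ projects
homeomorphically onto an exterior collar of the disk.

Attach the two convex disks to $E$. We obtain a closed torus with an atlas whose
transition maps are translations. The resulting flat metric is complete, so the
developing map identifies this torus with $\C/\Gamma$ for a lattice $\Gamma$. Thus
$E$ is a graph over $\C/\Gamma$ minus two disjoint convex disks. It lies in a slab and
meets the boundary planes only along $C_\pm$, orthogonally. Reflections in these
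planes extend it to an embedded TPMS, which is $S_{P_b}$. Its genus is $3$ by
Lemma~\ref{lem:quotient}.
\end{proof}

\subsection{The period problem}

\begin{proposition}\label{prop:tower}
If $|H|<1$, then $T_H\in\partial\cP$.
\end{proposition}

\begin{proof}
Put $\delta_j=\exp(-s_j/\varepsilon)$, where $s_j>0$ and $s_1+s_2+s_3=1$, and define
\[
  m_j(b_0)=\frac1{|D_H'(a_j)|\,|a_j-b_0|}.
\]
The integral of $1/|e^{\ii\theta}-b_j|$ over a fixed arc around $a_j$ is
$2\log(1/\delta_j)+O(1)$. In $h_j$ we substitute $z=(1-\delta_jt)a_j$. As
$\varepsilon\to0$ we obtain, locally uniformly in $(b_0,s)$,
\[
  \varepsilon\int_0^{2\pi}\frac{e^{\ii\theta}}{\varrho}\,d\theta
  \to2\sum_{j=1}^3s_jm_ja_j,\qquad
  h_j\to2m_j\int_0^1\frac{dt}{\sqrt{1-t^2}}=\pi m_j.
\]
So the four real equations in~\eqref{eq:periods}, which are continuous in $(b_0,s)$,
converge to
\begin{equation}\label{eq:balance}
  \log\frac{m_1}{m_3}=\log\frac{m_2}{m_3}=0,\qquad\sum_{j=1}^3s_jm_ja_j=0.
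\end{equation}

By~\eqref{eq:sides}, $m_j(\beta)=\sqrt\kappa/(l_1l_2l_3)$ for all $j$. The triangle is
acute, so the origin has positive barycentric coordinates $s^\circ$. Hence
$(\beta,s^\circ)$ solves~\eqref{eq:balance}.

The Jacobian at this solution is block triangular. The gradients of $\log m_j$ with
respect to $b_0$ are $1/(\bar a_j-\bar\beta)$. As $|\beta|\ne1$, they are three
distinct points of a circle, hence affinely independent. So the first diagonal block
is invertible. The second is invertible because the $a_j$ are affinely independent.

By Brouwer degree, every neighborhood of $(\beta,s^\circ)$ contains a solution
of~\eqref{eq:periods} when $\varepsilon$ is small enough. Lemma~\ref{lem:embedded}
and~\eqref{eq:central} give $T_H\in\overline\cP$. Finally $T_H\notin\cP$, because it
has multiple roots.
\end{proof}

\section{Proofs of main results}\label{sec:main}

\subsection{Translations are inherited}

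Let $M_n$ degenerate to the blocks $S_1,\dots,S_m$. Since $\Lambda$ is discrete, the
nonzero vectors of $\Lambda_n$ stay away from $0$. So two sequences in $\Lambda_n$
with the same limit agree for large $n$. Let $Z$ now be the finite set of limit
normals at the ends of the $S_j/\Lambda$.

\begin{lemma}\label{lem:pieces}
Let $U$ be a union of sufficiently small disjoint open disks around the points of
$Z$. For large $n$, the set $\{N\notin U\}$ in $M_n/\Lambda_n$ is the disjoint union
of $m$ pieces. The $j$-th piece stays at a bounded distance from $x_n^j$, and
converges to the set $\{N\notin U\}$ in $S_j/\Lambda$.
\end{lemma}

\begin{proof}
The set $\{N\notin U\}$ in $S_j/\Lambda$ is compact. It is a branched cover of the
complement of $U$, unbranched along the boundary, whose degree is that of the Gauss
map of $S_j/\Lambda$. By the convergence of surfaces and lattices, $M_n/\Lambda_n$
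contains a nearby piece that covers the complement of $U$ with the same degree. These
pieces are disjoint for large $n$. Their degrees add up to $g-1$, which is the degree
of the Gauss map of $M_n/\Lambda_n$. So there is no other point with $N\notin U$.
\end{proof}

The next proof uses the familiar device of normalizing the difference of two minimal
surfaces to get a Jacobi function. The point is to control this difference far from
the blocks, where we know nothing about the shape of $M_n$. We do this by measuring
it along closed geodesics of the $3$-torus.

\begin{proof}[Proof of Theorem~\ref{thm:inherit}]
Write $v_n=\lambda_n/k$. Let $r_n(x)$ be the distance from $x\in\R^3$ to
$\bigcup_j(x_n^j+\Lambda_n)$. By Lemma~\ref{lem:pieces}, there are $c>0$ and $R_0>0$
such that, for large $n$,
\begin{equation}\label{eq:transverse}
  |N\cdot v_n|\ge c\qquad\text{on }M_n\cap\{r_n\ge R_0\}.
\end{equation}
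Put $R=R_0+k|v|+1$ and $\Omega_n=M_n\cap\{r_n\ge R\}$. Since $M_n$ is connected, each
component of $\Omega_n$ contains a point with $r_n=R$.

\medskip

\emph{Far from the blocks.} Let $x\in\Omega_n$. The function $r_n$ is invariant under
$\lambda_n$, so it exceeds $R_0$ on the whole line $x+\R v_n$.
By~\eqref{eq:transverse}, this line is transverse to $M_n$. Hence the number
$\nu_n(x)$ of points of $M_n$ on the segment $(x,x+\lambda_n]$ is finite, positive,
and locally constant on $\Omega_n$.

Suppose that $y_n\in\Omega_n$ and $y_n-x_n^j\to y\in S_j$. The line $y+\R v$ is
transverse to $S_j$, and the intersection points converge. As $S_j$ is invariant under
$v$, the number $\nu_n(y_n)$ is divisible by $k$ for large $n$. Moreover, the
intersection point with number $\nu_n(y_n)/k$, translated by $-x_n^j$, converges to
$y+v$.

It follows that, for large $n$, $\nu_n$ is divisible by $k$ where $r_n=R$, and hence
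on all of $\Omega_n$. Define $f_n$ on $\Omega_n$ by requiring that
$x+(1+f_n(x))v_n$ is the intersection point with number $\nu_n(x)/k$. Then $f_n$ is
$\Lambda_n$-periodic, $x+f_n(x)v_n$ lies on $M_n-v_n$, and $f_n\to0$ uniformly where
$r_n$ is bounded.

Locally, $|v_n|f_n$ is the difference of two solutions of the minimal surface equation
over the plane $v_n^\perp$. As $\Omega_n/\Lambda_n$ is compact, the maximum principle
gives
\begin{equation}\label{eq:maximum}
  \max_{\Omega_n}|f_n|=\max_{M_n\cap\{r_n=R\}}|f_n|.
\end{equation}

\medskip

\emph{Near the blocks.} Fix any $L\ge R$. For large $n$, the surface $M_n-v_n$ is,
near $M_n\cap\{r_n\le L\}$, the normal graph of a $\Lambda_n$-periodic function $u_n$
that tends to $0$ smoothly. Where both functions are defined,
\begin{equation}\label{eq:compare}
  u_n=(N\cdot v_n+o(1))f_n.
\end{equation}
Let $\mu_n$ be the maximum of $|u_n|$ on $M_n\cap\{r_n\le R\}$. If $\mu_n=0$, then
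$M_n-v_n=M_n$ by analytic continuation. Assume, for a contradiction, that $\mu_n>0$
along a subsequence.

By~\eqref{eq:transverse}, \eqref{eq:maximum} and~\eqref{eq:compare}, there is a
constant $C$, \emph{independent of $L$}, such that $|u_n|\le C\mu_n$ on
$M_n\cap\{r_n\le L\}$ for large $n$. The function $u_n$ solves a linear elliptic
equation whose coefficients converge to those of the Jacobi operator. So a subsequence
of $u_n/\mu_n$ converges, on every block, to a bounded $\Lambda$-periodic Jacobi
function. On some block $S_j$ the limit $u$ is not zero. By non-degeneracy
$u=a\cdot N$. So the vector field $uN=(a\cdot N)N$ is invariant under $v$, whether or
not $v$ preserves the orientation.

Near a point $y\in S_j$, write the surfaces $M_n-x_n^j-iv_n$, $0\le i\le k$, as normal
graphs over $S_j$ of functions $\varphi_n^i\to0$. Two consecutive surfaces form a
translate of the pair $M_n$, $M_n-v_n$. Hence
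\[
  \frac{\varphi_n^{i+1}(y)-\varphi_n^i(y)}{\mu_n}
  \to(uN)(y+iv)\cdot N(y)=u(y).
\]
But $kv_n\in\Lambda_n$, so $\varphi_n^k=\varphi_n^0$. Summing over $i$ gives $ku(y)=0$
for every $y$, a contradiction.
\end{proof}

\subsection{Stacks of Scherk surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
Up to a similarity, the ends of $S$ are vertical and parallel to horizontal unit
vectors $\bT_1$ and $\bT_2$, and $\Lambda(S)=\langle2\pi\bT_1,2\pi\bT_2\rangle$. The
translations $v^\pm=\pi(\bT_1\pm\bT_2)$ preserve $S$, reverse its orientation, and are
transverse to all ends. As $S/\Lambda$ has finite total curvature, $\Lambda$ has finite
index in $\Lambda(S)$. The Gauss map of $S/\Lambda$ can only branch over the four limit
normals $a_1,\dots,a_4$, which lie on the unit circle. So the blocks are non-degenerate
by (K5).

By Theorem~\ref{thm:inherit}, $M_n$ has orientation-reversing translations
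$v_n^\pm\to v^\pm$. Their sum and difference lie in $\Lambda_n$, so
$\Lambda=\Lambda(S)$. Each block is therefore a sphere with four punctures, and
$m=g-1$. It remains to prove that $g=3$.

\medskip

\emph{Sheets and necks.} Let $z$ be the Gauss map of $M_n/\Lambda_n$. Write its
Weierstrass form as $\Phi=(1-z^2,\ii(1+z^2),2z)\,dz/w$, where $w$ is a meromorphic
function. All blocks have the same real octic $q^2$, where $q$ is a quartic with roots
$a_i$. Let $U_i$ be the disk $|z-a_i|<r$, where $r$ is small and the disks of radius
$2r$ have disjoint closures.

By Lemma~\ref{lem:pieces}, $M_n/\Lambda_n$ consists of $m$ sheets over the complement of
the disks of radius $r/2$. On the $j$-th sheet, $w\to\sigma_jq$ with $\sigma_j=\pm1$.
Put $f_j=\sigma_j/w$ on this sheet. It is a holomorphic function of $z$ that vanishes at
$\infty$ and converges to $1/q$. We will show that $f_j$ does not depend on $j$.

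The part over the complement of the $U_i$ has Euler characteristic $-2m=2-2g$. So the
part over the $U_i$ has Euler characteristic $0$. None of its components is a disk,
because $dz/q$ has nonzero residues. So they are all annuli, which we call \emph{necks}.
A neck over $U_i$ joins two sheets $j$ and $j'$, and $\sigma_{j'}=-\sigma_j$ by Cauchy's
Theorem. It is a double cover
\[
  y^2=(\zeta-c)^2-d,\qquad\zeta=z-a_i,
\]
where $c,d\to0$ by Lemma~\ref{lem:pieces}. The form $dz/w$ is holomorphic on the neck.
Taking the branch of $y$ that is close to $\zeta$ for $r\le|\zeta|\le2r$, we can
therefore write
\begin{equation}\label{eq:neck}
  f_j=A/y+B,\qquad f_{j'}=A/y-B,
\end{equation}
with $A$ and $B$ holomorphic in $|\zeta|\le2r$. By the maximum principle, $A$ converges
there to $A^\circ=\zeta/q$. Note that $A^\circ$ does not vanish at $\zeta=0$.

\medskip

\emph{Periods.} We claim that
\[
  \Pi_{ij}=\oint_{\partial U_i}\big(1-z^2,\ \ii(1+z^2),\ 2z\big)f_j\,dz
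\]
does not depend on $j$. The real parts lie in $\Lambda_n$ and their limit does not
depend on $j$, so they agree for large $n$.

Up to a fixed sign, $\sigma_j\im\Pi_{ij}$ is the flux out of the $j$-th sheet through
its $i$-th boundary curve. The translation $v_n^+$ preserves each sheet and exchanges, up
to homotopy, the curves around $a_i$ and $-a_i$. So these two fluxes are equal. The four
fluxes add up to $0$. Hence $\im\Pi_{ij}=\pm F_j$ for a vector $F_j$, with a sign that
only depends on $i$. By~\eqref{eq:neck}, $F_j=F_{j'}$ whenever a neck joins the two
sheets. As $M_n/\Lambda_n$ is connected, the claim follows.

In other words, the coefficients of $\zeta^{-1}$, $\zeta^{-2}$ and $\zeta^{-3}$ in the
Laurent series of $f_j$ along $\partial U_i$ do not depend on $j$.

\medskip

\emph{Contraction.} Let $\cW$ be the Banach algebra of Laurent series
$\sum c_\nu\zeta^\nu$ with the norm $\|\cdot\|_i=\sum|c_\nu|r^\nu$. Let $\cW_+$ be the
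subalgebra of power series, and $\mathrm{pr}$ the projection onto the terms with
$\nu\le-4$. The map
\[
  G(c,d,A)=A\,\big((\zeta-c)^2-d\big)^{-1/2}\in\cW
\]
is analytic near $(0,0,A^\circ)\in\C^2\times\cW_+$. Its differential at that point is
\[
  (\dot c,\dot d,\dot A)\mapsto
  \frac{\dot A}{\zeta}+A^\circ\Big(\frac{\dot c}{\zeta^2}+\frac{\dot d}{2\zeta^3}\Big),
\]
which is an isomorphism onto the kernel of $\mathrm{pr}$. So the functions $G=A/y$ and
$G'=A'/y'$ of any two necks over $U_i$ satisfy
\begin{equation}\label{eq:contraction}
  \|\mathrm{pr}(G-G')\|_i\le o(1)\,\|G-G'\|_i\qquad\text{as }n\to\infty.
\end{equation}

Let $\delta_n=\max_{i,j,l}\|f_j-f_l\|_i$. Given $i$, $j$ and $l$, let $G$ and $G'$ belong
to the necks over $U_i$ that are attached to the sheets $j$ and $l$. By~\eqref{eq:neck},
we have $\|G-G'\|_i\le\delta_n$, and $f_j-f_l$ has the same principal part as $G-G'$. By
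the previous step, this principal part is $\mathrm{pr}(G-G')$. Its norm is at most
$o(1)\delta_n$ by~\eqref{eq:contraction}.

The function $f_j-f_l$ vanishes at $\infty$, so it is the sum of its four principal
parts. Each of them is bounded by its norm outside its own disk. By the Cauchy estimates,
its norm at any other disk is at most twice as large. Hence $\delta_n\le o(1)\delta_n$,
and $\delta_n=0$ for large $n$.

So $w^2$ takes the same value on all sheets, and is a rational function of $z$. Since
$\Phi$ has no zero, this function has no finite pole and is $O(z^8)$ at $\infty$. Thus
$M_n=S_{P_n}$ for an octic $P_n$, and $g=3$ by Lemma~\ref{lem:quotient}.
\end{proof}

\subsection{The ideal boundary}

\begin{proposition}\label{prop:rigid}
Let $P_n\in\cP$ converge to the octic $P$ of a surface in \textup{(A)}. Then $P_n$ is real
for all large $n$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:limit}, the surfaces $S_{P_n}$ degenerate to $S_P$, or to $S_P$
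and $-S_P$, with $\Lambda=\Lambda(S_P)$. The branch values of the extended Gauss map of
$\Sigma_P$ are the roots of $P$ of odd multiplicity. There are none for the helicoid and
the Scherk surfaces. For the Riemann and KMR examples they form two antipodal pairs, which
lie on a great circle. So the blocks are non-degenerate by (K5).

Let $v$ be an orientation-reversing translation of $S_P$, hence also of $-S_P$. Then
$2v\in\Lambda$. For the helicoid, $v$ is parallel to the axis. For a Scherk surface we take
$v=\pi(\bT_1+\bT_2)$. In both cases $v$ is transverse to the ends. For a Riemann or KMR
example, a translation parallel to the ends would carry each end to an asymptotic end. By
(K2) this is the same end, so the orientation would be preserved. Hence $v$ is again
transverse to the ends.

By Theorem~\ref{thm:inherit}, $S_{P_n}$ is invariant under a translation $v_n\to v$. It
reverses the orientation for large $n$, so $P_n$ is real.
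\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:octic}]
Proposition~\ref{prop:classify} gives $\partial\cP\subset\cD\cup\cT$.

The real octics are a real form of $V$, so the discriminant does not vanish identically on
them. Hence those with simple roots are dense among the real octics. By (K1), the closure of
Meeks' family is the set of all nonzero real octics, and it meets $\partial\cP$ in $\cD$.

If $|H|<1$, then $T_H$ belongs to $\partial\cP$ by Proposition~\ref{prop:tower}. It is not
real by Lemma~\ref{lem:TH}, so it is a limit of non-Meeks octics. By continuity, $T_H$ is
also such a limit when $|H|=1$.

Conversely, let $P\in\partial\cP$ be a limit of non-Meeks octics. By
Proposition~\ref{prop:rigid}, $S_P$ is not in (A). So $P\in\cT$ by
Proposition~\ref{prop:classify} and Lemma~\ref{lem:TH}. The last assertion also follows from
Lemma~\ref{lem:TH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
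The condition $\max|K|=1$ defines the unit sphere of a norm on $V$, which is compact. So the
first assertion follows from Proposition~\ref{prop:limit}.

Suppose that TPMSg3s, with any scaling, converge smoothly to a non-flat surface $S$. Orient
them compatibly near a point of $S$ with $K\ne0$. There, the Gauss maps and the Hopf
differentials converge. So the octics converge on an open set to a function without zeros,
hence converge in $V$ to some $P\ne0$. Then $S=S_P$. By Propositions~\ref{prop:limit}
and~\ref{prop:classify}, $S$ is a TPMSg3 or belongs to (A), (B) or (C).

The surfaces in (A) and (B) have their octics in $\cD$, so they are limits of Meeks surfaces.
Those in (B) also have their octics in $\cT$, so they are limits of non-Meeks surfaces. The
statement about sequences that converge to a surface in (A) is Proposition~\ref{prop:rigid}.

Finally, given three distinct vertical planes through a line, their unit normals can be chosen
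to form an acute triangle. So, up to a similarity, every three-plane tower is $S_{T_H}$ for
some $|H|<1$. It is a limit by Proposition~\ref{prop:tower}. Since $T_H$ is not real, no nearby
octic is real.
\end{proof}

\begin{remark}
It is conjectured that the P, D and gyroid surfaces minimize the normalized variance of the
Gaussian curvature among TPMSg3s. Chen~\cite{chen2026} proved that P and D are local
minimizers. The quantity to be minimized is
\[
  \frac{\operatorname{Area}\cdot\int K^2}{(\int K)^2}
  =\frac1{16\pi^2}\int_{\mathbb S^2}|K|\int_{\mathbb S^2}\frac1{|K|},
\]
with $K$ as in~\eqref{eq:curvature}. The last integral diverges at a multiple root. By Fatou's
Lemma and Proposition~\ref{prop:limit}, the sublevel sets are compact in the moduli space. In
particular, a global minimizer exists.
\end{remark}

\end{document}
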